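\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{\textbf{A short proof of the characterisation of\\
point sets that admit a $k$-angulation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Payne, Schmidt and Wood proved that a set of $n\ge 2k^2$ points in general
position admits a $k$-angulation as soon as it has the number of interior
points demanded by Euler's formula. We give a short, self-contained proof, in
which a single polygon is cut into $k$-gons by paths from one of its corners.
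The proof works for every $n\ge k$, and so it also confirms a conjecture of
the same authors.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge3$. A plane graph is a \emph{$k$-angulation} if it is
$2$-connected and each of its bounded faces has exactly $k$ sides. A finite
set $P$ in the plane \emph{admits} a $k$-angulation if it is the vertex set of
a $k$-angulation whose edges are straight line segments. The outer face may be
bounded by a non-convex polygon. The \emph{interior points} of $P$ are its
members in the interior of $\conv(P)$, and \emph{general position} means that
no line contains three points of $P$. We prove the following.

\begin{theorem}\label{main}
Let $n\ge k\ge 3$, and let $j\in\{0,\dots,k-3\}$ be the residue of $k-n$
modulo $k-2$. Let $P$ consist of $n$ points in general position. Then $P$
admits a $k$-angulation exactly when it has $j$ or more interior points.
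\end{theorem}

For $n\ge2k^2$ this is the main theorem of Payne, Schmidt and
Wood~\cite{PSW}. They conjectured that $n\ge k$ suffices, and noted that their
approach gives this for $k\le6$. We know of no later proof of their theorem,
and of no earlier proof of the conjecture. They start from a wheel centred at
an interior point, add triangles at reflex vertices, and retriangulate parts
of the wheel. In each of four cases they then partition the weak dual into
trees of order $k-2$ and verify $2$-connectivity.

We borrow from~\cite{PSW} the idea of starting with a radially sorted polygon
and filling in reflex vertices, which is also the basic step of Graham's
scan~\cite{Graham}. The new idea is to draw the paths between neighbouring
faces directly, each in its own wedge at a vertex of the convex hull. There is
then no dual graph and no retriangulation, and $2$-connectivity is automatic.
The pigeonhole argument that required $n\ge2k^2$ also disappears. The paths
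come from an elementary observation recorded by Fulek et al.~\cite{FKMU},
whose proof we include.

Among earlier results, Bose and Toussaint~\cite{BT} showed that the convex hull
of a point set can be quadrangulated exactly when it has an even number of
vertices. Gritzmann et al.~\cite{GMPP} drew an arbitrary outerplanar graph on
an arbitrary point set of the right size in general position, also by
splitting the points radially at a hull vertex. Neither result is needed
below.

\section{Preliminaries}

From now on $P$, $n$, $k$ and $j$ are as in Theorem~\ref{main}. Put $d:=k-2$
and $N:=n-2$. Thus $0\le j<d\le N$, and $j$ is the least non-negative integer
for which $d$ divides $N+j$. Polygons are regarded as closed regions.
Necessity is the same count as in~\cite{PSW}.

\begin{proposition}\label{euler}
If $P$ admits a $k$-angulation, then $P$ has at least $j$ interior points.
\end{proposition}

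\begin{proof}
Say the $k$-angulation has $e$ edges, $f$ bounded faces, and $t$ vertices
strictly inside its outer cycle. Then $2e=kf+n-t$ and $n-e+f=1$, which give
$fd=N+t$. So $t\ge j$, and these $t$ vertices are interior points of $P$.
\end{proof}

For sufficiency we will build a polygon that has $j$ points of $P$ inside it
and the others as its vertices, and then cut it along paths that pick up these
$j$ points.

Fix a vertex $z$ of $\conv(P)$ and list the other points as $p_0,\dots,p_N$ in
clockwise order about $z$, so that the total angle swept is less than $\pi$.
Words such as `first', `next' and `consecutive' refer to this list, and an
\emph{interval} is a non-empty set of consecutive points. For
$X\subseteq P\setminus\{z\}$, let
\[
K(X):=\conv(X\cup\{z\}),
\]
and let $\iota(X)$ be the number of points of $X$ in the interior of $K(X)$.

If $|X|\ge2$, the \emph{fan} $F(X)$ is the union of the triangles $zxy$, where
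$x$ and $y$ are successive members of $X$. It is a simple polygon whose
vertices are $z$ followed by the points of $X$ in order. Its angles at $z$ and
at the first and last points of $X$ are less than $\pi$. If $x$ is a
\emph{reflex} vertex of $F(X)$, that is, one with angle greater than $\pi$,
then $x$ lies in the triangle formed by its two neighbours and $z$. Hence
$F(X)\subseteq F(X\setminus\{x\})$.

\begin{lemma}\label{fill}
Let $I$ and $J=I\cup\{p\}$ be intervals with $\iota(I)<j\le\iota(J)$. Then
there is a set $S\subseteq I$ of $j$ points, containing neither end of $J$,
such that $K(I)\subseteq F(J\setminus S)$.
\end{lemma}

\begin{proof}
Initially let $S$ consist of the points of $I$ in the interior of $K(I)$. Then
$F(J\setminus S)$ is $K(I)$ with one triangle attached, so all requirements
hold except that $|S|<j$. As long as $|S|<j$, some vertex of $F(J\setminus S)$
lies in the interior of $K(J)$. Since this fan contains $J\cup\{z\}$, it
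cannot be convex. Add one of its reflex vertices to $S$. This vertex is not an
end of $J$, and the fan only grows. Repeat until $|S|=j$.
\end{proof}

\begin{lemma}[see {\cite[Proposition~1]{FKMU}}]\label{path}
Let $Y\subseteq P$, and let $a$ and $b$ be distinct vertices of $\conv(Y)$.
Then some non-crossing straight-line path from $a$ to $b$ has vertex set $Y$.
\end{lemma}

\begin{proof}
Take two non-parallel lines, one meeting $\conv(Y)$ only in $a$ and the other
only in $b$, and let $r$ be their common point. Then $Y$ lies in the convex
wedge between the rays $ra$ and $rb$. Visit its points in angular order about
$r$, breaking ties by distance from $r$.
\end{proof}

\section{Proof}

In view of Proposition~\ref{euler}, the following completes the proof of
Theorem~\ref{main}. Figure~\ref{fig} illustrates the construction.

\begin{theorem}\label{suff}
If $P$ has at least $j$ interior points, then $P$ admits a $k$-angulation.
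\end{theorem}

\begin{proof}
Write $N+j=fd$. If $j=0$, the diagonals $zp_d,zp_{2d},\dots,zp_{(f-1)d}$ cut
the fan $F(P\setminus\{z\})$ into $k$-gons, and we are done. So assume
$j\ge1$. Then $f\ge2$, because $N\ge d$.

\medskip\noindent\emph{The outer cycle.}
Put $c:=N-d$. Grow an interval from $\{p_c\}$ by adding one point at a time,
in the order
\[
p_{c+1},\ p_{c+2},\ \dots,\ p_N,\qquad p_{c-1},\ p_{c-2},\ \dots,\ p_0 .
\]
The value of $\iota$ starts at $0$ and is at least $j$ at the end. Let $J$ be
the first of these intervals with $\iota(J)\ge j$, let $p$ be the point just
added, and put $I:=J\setminus\{p\}$. Take $S$ from Lemma~\ref{fill}. Call the
points $p_i\notin S$ \emph{outer}; they include $p_0$, $p_N$ and both ends of
$J$. Let $Q$ be the fan of all the outer points. It contains
$F(J\setminus S)$, so
\begin{equation}\label{inside}
S\subseteq K(I)\subseteq Q .
\end{equation}

\noindent\emph{The wedges.}
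We split $p_1,\dots,p_N$ into successive intervals $W_1,\dots,W_{f-1}$,
writing $S_i:=S\cap W_i$ and $t_i:=|S_i|$, with $t_0:=t_f:=0$. For
$i=1,\dots,f-2$ in turn, let $W_i$ consist of the next $d-t_{i-1}$ points. Let
$W_{f-1}$ consist of all the remaining points. These include $p_c,\dots,p_N$,
since $(f-2)d<(f-1)d-j=c$. As the $t_i$ sum to $j$,
\[
|W_{f-1}|=fd-j-\sum_{i=1}^{f-2}(d-t_{i-1})=2d-t_{f-2}-t_{f-1}.
\]
For $1\le i\le f$ put
\begin{equation}\label{s}
s_i:=d-t_{i-1}-t_i\ \ge\ d-j\ \ge\ 1 .
\end{equation}
Then $W_i$ has $s_i$ outer points for $i\le f-2$, while $W_{f-1}$ has
$s_{f-1}+s_f$. For $1\le i\le f-1$ let $v_i$ be the $s_i$-th outer point of
$W_i$, and put $v_0:=p_0$ and $v_f:=p_N$. Thus for $1\le i\le f$, the boundary
of $Q$ has exactly $s_i$ edges from $v_{i-1}$ to $v_i$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (z) at (0,0);
\coordinate (p0) at (-5,0.8);   \coordinate (p1) at (-3,1.4);
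\coordinate (p2) at (-4,3.4);   \coordinate (p3) at (-1.6,2.3);
\coordinate (p4) at (-1.2,4.4); \coordinate (p5) at (0.1,2.9);
\coordinate (p6) at (1.4,4.4);  \coordinate (p7) at (1.4,1.8);
\coordinate (p8) at (3.8,3.2);  \coordinate (p9) at (4.8,1.3);
\fill[black!12] (z)--(p3)--(p4)--(p6)--(p8)--(p9)--cycle;
\draw (z)--(p0)--(p1)--(p2)--(p4)--(p6)--(p8)--(p9)--cycle;
\draw[very thick] (z)--(p3)--(p4) (z)--(p7)--(p5)--(p6);
\foreach \q in {z,p0,p1,p2,p4,p6,p8,p9} \draw[fill=white] (\q) circle (2.5pt);
\foreach \q in {p3,p5,p7} \fill (\q) circle (3pt);
\node[below=2pt] at (z) {$z$};        \node[left=2pt] at (p0) {$p_0=v_0$};
\node[right=2pt] at (p1) {$p_1$};     \node[left=2pt] at (p2) {$p_2=p$};
\node[left=2pt] at (p3) {$p_3$};      \node[above=2pt] at (p4) {$p_4=v_1$};
\node[left=2pt] at (p5) {$p_5$};      \node[above=2pt] at (p6) {$p_6=v_2$};
\node[right=2pt] at (p7) {$p_7$};     \node[right=2pt] at (p8) {$p_8$};
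\node[right=2pt] at (p9) {$p_9=v_3$};
\end{tikzpicture}
\caption{An example with $k=6$ and $n=11$, so $j=f=3$ and $c=5$. The points of
$S$ are black, $K(I)$ is shaded, and the paths $D_1$ and $D_2$ are thick. Here
$W_1=\{p_1,\dots,p_4\}$ and $W_2=\{p_5,\dots,p_9\}$.}
\label{fig}
\end{figure}

\begin{claim}
For $1\le i\le f-1$, the convex set $H_i:=K(S_i\cup\{v_i\})$ lies in $Q$.
\end{claim}

If $S_i=\emptyset$, then $H_i$ is the segment $zv_i$, which lies in the fan
$Q$. If $v_i\in I$, then $H_i\subseteq K(I)\subseteq Q$ by~\eqref{inside}. We
show that only one other situation can arise.

\medskip\noindent\emph{Case 1: $i=f-1$.}
Here $v_i\in I$ always holds. Indeed, $v_i$ is followed by exactly
$s_f=d-t_i$ outer points and by at most $t_i$ points of $S$, so it is one of
$p_c,\dots,p_N$. If $I$ contains all of these, we are done. Otherwise $p_c$ is
the first point of $J$. Then $p_c$ is outer and all of $S$ comes after it. So
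$t_i=j$, and exactly $d-t_i$ outer points follow $p_c$. Hence $v_i=p_c\in I$.

\medskip\noindent\emph{Case 2: $i\le f-2$.}
Suppose $S_i\ne\emptyset$ and $v_i\notin I$. The points of $S_i\subseteq I$
come before $p_c$, so by the order of growth, $I$ consists of all the points
after $p$. The interval $W_i$ meets $I$ without being contained in it, and
therefore contains $p$. Now $p$ is outer, and the last outer point $v_i$ of
$W_i$ does not come after $p$. Hence $v_i=p$, and all of $S_i$ comes between
$p$ and the next outer point $u$. The part of $Q$ between the rays $zp$ and
$zu$ is the triangle $zpu$. By~\eqref{inside} this triangle contains $S_i$, so
it contains $H_i$. This proves the claim.

\medskip\noindent\emph{The faces.}
Let $1\le i\le f-1$. The points $z$ and $v_i$ are on the boundary of $Q$, so
by the claim and general position they are vertices of $H_i$.
Lemma~\ref{path} gives a non-crossing path $D_i\subseteq H_i\subseteq Q$ from
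$z$ to $v_i$ whose set of inner vertices is $S_i$. No edge of $D_i$ is an edge
of $Q$, since $v_i\notin\{p_0,p_N\}$. No edge of $D_i$ crosses an edge of $Q$,
since it would then leave $Q$. By general position, $D_i$ therefore meets the
boundary of $Q$ only at its two ends. Different paths $D_i$ meet only at $z$,
because the same is true of the wedges with apex $z$ spanned by the intervals
$W_i$.

So the boundary of $Q$ and the paths $D_1,\dots,D_{f-1}$ form a plane
straight-line graph with vertex set $P$. It is $2$-connected, being a cycle
together with paths that each join two distinct vertices of that cycle. Let
$D_0$ and $D_f$ be the edges $zp_0$ and $zp_N$. The paths cut $Q$ into $f$
faces, the $i$-th of which is bounded by $D_{i-1}$, the boundary of $Q$ from
$v_{i-1}$ to $v_i$, and $D_i$. By~\eqref{s}, its number of sides is
\[
(t_{i-1}+1)+s_i+(t_i+1)=d+2=k. \qedhere
\]
\end{proof}

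\section{Remarks}

The construction in~\cite{PSW} takes $O(kn+n\log n)$ time. With the present
construction the dependence on $k$ disappears.

\begin{theorem}
For $n\ge k\ge3$, one can decide in $O(n\log n)$ time whether $n$ given points
in general position admit a $k$-angulation, and construct one if they do.
\end{theorem}

\begin{proof}
Sort the points about $z$. After this, Graham's scan~\cite{Graham} finds
$K(X)$ and $\iota(X)$ for any interval $X$ in $O(n)$ time. By
Theorem~\ref{main}, taking $X=P\setminus\{z\}$ decides existence. The case
$j=0$ needs only the sorted order.

Suppose $j\ge1$. Since $\iota$ never decreases as the interval grows, binary
search finds $J$ in $O(n\log n)$ time. In Lemma~\ref{fill}, removing a vertex
from the fan changes the angles only at its two neighbours. So we can maintain
a list of the reflex vertices and find $S$ in $O(n)$ time. The intervals $W_i$
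and the points $v_i$ are then found in $O(n)$ time. Finally, each path $D_i$
needs one convex hull computation and one sort on $t_i+2$ points, for a total
of $O(n\log n)$ time.
\end{proof}

\end{document}
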